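\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage[margin=2.3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\scrA}{\mathscr{A}}
\newcommand{\coscrA}{\mathit{co}\mathscr{A}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\U}{\mathbb{U}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frh}{\mathfrak{h}}
\newcommand{\II}{\mathrm{II}}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\codim}{codim}

\title{Recovering a Variety from its Amoeba or Coamoeba}
\author{Claude}
\date{Autonomous unpublished manuscript}

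\begin{document}

\begin{abstract}
 The amoeba and the coamoeba of a subvariety of $(\C^*)^n$ record the absolute values and
 the arguments of its points.
 When the variety has dimension at most $(n{-}2)/2$ and its logarithmic limit set is
 nondegenerate, we show that either one determines it, up to a translation and reflections
 of its factors under the coordinatewise product.
 We also find their equations and inequalities away from a proper subvariety.
 Examples built from linear spaces show that the bound on the dimension is sharp for
 coamoebae.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

A subvariety $X$ of the torus $\T^n=(\C^*)^n$ has two real images, its amoeba $\scrA(X)$
under the map $x\mapsto\log|x|$ and its coamoeba $\coscrA(X)$ under the argument map.
Amoebae go back to Gelfand, Kapranov, and Zelevinsky~\cite{GKZ}, and coamoebae to Passare.
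Their behavior at infinity is described by the logarithmic limit set~\cite{Berg,BiGr} and by
the phase limit set of Nisse and Sottile~\cite{NS13}, and their dimension was computed by
Draisma, Rau, and Yuen~\cite{DRY}.

Much less is known about the sets themselves.
Nisse and Sottile asked for their equations and inequalities~\cite[\S2]{NS13},
\cite[\S3]{NS22}.
They found these for amoebae of lines, where a real line covers its amoeba twice and a
non-real line covers it once.
Behind this problem lies the question of what is lost in passing from $X$ to either image.
We determine which varieties share an image, and which general points of $X$ are
identified in it, for a class of varieties of all dimensions and degrees.

All our varieties are irreducible.
For a subtorus $H$, let $e_X(H)$ be the dimension of a general nonempty fiber of
$X\to\T^n/H$.
Call $X$ \emph{thin} if $\dim X>0$ and
\[
   \dim H\ \geq\ 2e_X(H)+2\qquad\text{whenever } e_X(H)>0\,.
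\]
This depends only on the logarithmic limit set of $X$, and it places no restriction on
singularities.
A variety of dimension $d\leq(n{-}2)/2$ is thin if its closure in $\P^n$ misses the
coordinate subspaces of codimension $d{+}1$.

The \emph{product} $X\cdot Y$ is the Zariski closure of $\{xy\mid x\in X,\ y\in Y\}$.
A variety of positive dimension is \emph{indecomposable} if it is not a product of two such
varieties.
Write $\overline{X}$ for the complex conjugate of $X$ and $X^*$ for its image under
$x\mapsto 1/\overline{x}$.
The first reflection preserves absolute values and the second preserves arguments.

\begin{theorem}\label{T:main}
 A thin variety $X\subset\T^n$ is a product $X_1\dotsb X_r$ of indecomposable varieties,
 which are unique up to order and translation.
 Let $Y\subset\T^n$ be any variety.
 \begin{enumerate}
  \item The amoebae of $X$ and $Y$ are equal if and only if $Y=c\,X'_1\dotsb X'_r$, where
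    the coordinates of $c$ have absolute value $1$ and each $X'_i$ is $X_i$ or
    $\overline{X_i}$.
  \item The coamoebae of $X$ and $Y$ have the same closure if and only if
    $Y=c\,X'_1\dotsb X'_r$, where the coordinates of $c$ are positive and each $X'_i$ is
    $X_i$ or $X_i^*$.
 \end{enumerate}
 In each case, $Y$ has this form as soon as the two images share a nonempty subset that is
 open in both.
\end{theorem}

This resembles the theorem of Rosenblatt and Seymour~\cite{RS} that finite point
configurations with the same differences arise by reflecting a factor.

To treat both images at once, let $(\mu,\tau)$ be either of the pairs of maps
\begin{equation}\label{Eq:pairs}
   \mu(x)=|x|\,,\quad\tau(x)=\overline{x}
   \qquad\text{or}\qquad
   \mu(x)=x/|x|\,,\quad\tau(x)=1/\overline{x}\,.
\end{equation}
Then $\mu(X)$ is the algebraic amoeba or the coamoeba of $X$, and $\mu(x)^2=x\,\tau(x)$.
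Equations for $\mu(X)$ therefore come from the ideal of $X\cdot\tau X$, which is computed by
elimination.
Our second theorem supplies the inequalities.

\begin{theorem}\label{T:describe}
 Let $X=X_1\dotsb X_r$ be as in Theorem~$\ref{T:main}$, with trivial stabilizer.
 Set $Z:=X\cdot\tau X$, and let $k$ be the number of indices $i$ for which $\tau X_i$ is a
 translate of $X_i$.
 There are a nonempty Zariski open set $Z^\circ\subset Z$ and a monic polynomial $p_z(t)$ of
 degree $2k$, with coefficients regular on $Z^\circ$, having the following properties.
 \begin{enumerate}
  \item If $z\in Z^\circ$ and $\tau(z)=z$, then $p_z$ is real.
    There exists $x\in X$ with $\mu(x)^2=z$ if and only if $p_z$ has no real root.
    The number of such $x$ is then the constant~\eqref{Eq:count}.
  \item Suppose that no $X_i$ is a translate of any $\tau X_j$.
    Then this $x$ is unique and equals $\xi(z)$ for a regular map $\xi\colon Z^\circ\to X$.
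    Thus a point $\theta\in\mu(\T^n)$ with $\theta^2\in Z^\circ$ lies in $\mu(X)$ if and
    only if $\xi_j(\theta^2)\in\theta_j\cdot\ker\mu$ for $j=1,\dotsc,n$.
    For amoebae this always holds, and for coamoebae it is the system of $n$ inequalities
    $\xi_j(\theta^2)/\theta_j>0$.
 \end{enumerate}
\end{theorem}

The points $x$ with $\mu(x)^2\in Z^\circ$ are dense in $X$, so the amoeba and the closed
coamoeba are recovered by taking closures.
The hypothesis on the stabilizer is harmless, as the stabilizer of a thin variety is finite
and we may pass to the quotient torus.

Both theorems rest on unique factorization for the variety $X\cdot\tau X$
(Theorem~\ref{T:factor}).
Unique factorization fails in codimension one.
For example, the theta divisor of a non-hyperelliptic curve $C$ is, up to translation, a sum
of copies of $C$ and also of $-C$.
Lie and Wirtinger characterized Jacobians by such double decompositions into curves;
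see~\cite{Little}.
The variety $X\cdot\overline{X}$ was used by Antolini, Dewar, and Tanigawa~\cite{ADT} to
study the dimension of an amoeba.
The use of a second fundamental form to prove uniqueness is familiar from secant
varieties~\cite{CC}, global rigidity~\cite{GHT}, and real K\"ahler submanifolds~\cite{DR}.

In the borderline case $n=2\dim X+1$, we show that Theorem~\ref{T:main}(2) fails in every
dimension and that Theorem~\ref{T:main}(1) still holds for curves.
We do not know whether (1) holds in this case for varieties of higher dimension, and we
prove nothing about amoebae or coamoebae with interior points.

Section~\ref{S:defs} contains definitions and background.
Section~\ref{S:examples} treats linear spaces and curves, including the borderline case.
We prove unique factorization in Section~\ref{S:factor} and deduce Theorems~\ref{T:main}
and~\ref{T:describe} in Section~\ref{S:structure}.

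%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Products, thin varieties, and reflections}\label{S:defs}

Let $G$ be a complex semiabelian variety, written multiplicatively.
Only the case $G=\T^n$ is needed for Theorems~\ref{T:main} and~\ref{T:describe}.
A \emph{variety} in $G$ is closed and irreducible, and a \emph{subgroup} is algebraic and
connected.
There are only countably many subgroups of $G$.
The words open and dense refer to the classical topology unless we say otherwise.
We use translations to regard all tangent spaces as subspaces of the Lie algebra $\frg$
of $G$.

Products and indecomposable varieties are defined in $G$ as in $\T^n$.
The set of products $x_1\dotsb x_r$ with $x_i\in X_i$ contains a nonempty Zariski open subset
of $X_1\dotsb X_r$, and so it is dense there.
The \emph{stabilizer} of $X$ is the group of $a\in G$ with $aX=X$.
It contains the stabilizer of every factor of $X$.

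\begin{lemma}\label{L:generate}
 Let $F\subset G$ be an irreducible locally closed curve.
 If $u\in\frg^*$ vanishes on the tangent lines of $F$, then $F$ lies in a coset of a subgroup
 on whose Lie algebra $u$ vanishes.
\end{lemma}

\begin{proof}
 The quotients $a/b$ with $a,b\in F$ generate a subgroup $H$.
 For $k$ large, $H$ is the image of $F^{2k}$ under $(a_i,b_i)\mapsto\prod a_i/b_i$.
 By generic smoothness, its Lie algebra is spanned by tangent lines of $F$.
\end{proof}

For a subgroup $H$ with Lie algebra $\frh$, let $X_H$ be the Zariski closure of the image of
$X$ in $G/H$.
For general $x\in X$ we have
\[
   e_X(H)\ :=\ \dim X-\dim X_H\ =\ \dim(T_xX\cap\frh)\,.
\]
For $k\geq1$, a variety $X$ of positive dimension is \emph{$k$-thin} if
$\dim H\geq k\,e_X(H)+2$ whenever $e_X(H)>0$.
Thin means $2$-thin.
A $k$-thin variety is $1$-thin, so it has finite stabilizer and codimension at least two.

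Suppose for the rest of this section that $G=\T^n$.
Let $\Trop(X)\subset\R^n$ be the cone over the logarithmic limit set of $X$.
It is the support of a fan of pure dimension $\dim X$~\cite{Berg,BiGr}, and it commutes with
taking the closure of the image under a homomorphism of tori~\cite{ST}.
Hence
\begin{equation}\label{Eq:trop}
   \Trop(X\cdot Y)=\Trop(X)+\Trop(Y)
   \qquad\text{and}\qquad
   e_X(H)=\min_\sigma\,\dim\bigl(\R\sigma\cap\Log H\bigr)\,,
\end{equation}
where $\sigma$ runs over the maximal cones and $\R\sigma$ is the linear span of $\sigma$.
These spans are the directions of the real tori $\coscrA(\mathrm{in}_\sigma X)$ in the phase
limit set of $X$~\cite{NS13}.

\begin{example}\label{Ex:thin}
 A curve is thin exactly when it lies in no coset of a subtorus of dimension at most three.

 Suppose that $\dim X=d$ and that the closure of $X$ in $\P^n$ misses the coordinate
 subspaces of codimension $d{+}1$.
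 This closure meets each coordinate subspace of codimension $d$ in a nonempty finite set.
 Near a point of this set, the $d$ vanishing coordinates take all small values.
 So $\Trop(X)$ contains a $d$-dimensional cone in every coordinate $d$-plane of $\R^n$, and
 $\dim X_H=\min\{d,n-\dim H\}$ for all $H$.
 If $e:=e_X(H)>0$, then $\dim H=n-d+e$.
 As $e\leq d$, the variety $X$ is thin when $n\geq 2d+2$.
\end{example}

Let $(\mu,\tau)$ be one of the pairs~\eqref{Eq:pairs}.
The map $\mu$ is a homomorphism with $\mu\circ\tau=\mu$.
The map $\tau$ is an antiholomorphic involution which takes varieties to varieties, respects
products, and preserves each subtorus.
In particular, $e_{\tau X}=e_X$.

\begin{lemma}\label{L:closure}
 If $O\subset X$ is open and nonempty, then $\{\mu(x)^2\mid x\in O\}$ is Zariski dense in
 $X\cdot\tau X$.
\end{lemma}

\begin{proof}
 Let $g$ be a holomorphic chart from a ball centered at $0\in\C^{\dim X}$ into $O$, and let
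 $f$ be a Laurent polynomial vanishing on the given set.
 The function $f\bigl(g(a)\,\tau(g(\overline{b}))\bigr)$ is holomorphic in $(a,b)$ and is zero
 when $b=\overline{a}$, so it is identically zero.
 Thus $f(xy)$ vanishes on an open subset of $X\times\tau X$, and hence everywhere on it.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Linear spaces and curves}\label{S:examples}

We identify $\T^n$ with the dense torus of $\P^n$, and write $\U$ for the unit circle.

\begin{example}
 Let $a_0,\dotsc,a_n\in\C$ be distinct, and let $\ell$ be the line parametrized by
 $[t-a_0:\dotsb:t-a_n]$ for $t\in\P^1$.
 Its $d$-fold product $\ell^d$ is the linear space of points $[f(a_0):\dotsb:f(a_n)]$, where
 $f$ is a polynomial of degree at most $d$.
 Assume that $n\geq 2d+2$, so that $\ell^d$ is thin.

 If the $a_i$ are real, then $\ell^d\cdot\overline{\ell^d}=\ell^{2d}$, and a general point $z$
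 of this space corresponds to a monic polynomial $p_z$ of degree $2d$.
 Theorem~\ref{T:describe} becomes the familiar fact that a real monic polynomial with simple
 roots has the form $f\overline{f}$ exactly when it has no real root, and that there are then
 $2^d$ monic choices of $f$.

 If the $a_i$ do not lie on a circle of $\P^1$, then one of their cross ratios is not real,
 and so $\overline{\ell}$ is not a translate of $\ell$.
 By Theorem~\ref{T:main}, there are exactly $d{+}1$ varieties up to translation with the same
 amoeba as $\ell^d$.
 They are $\ell^j\cdot\overline{\ell}{}^{\,d-j}$ for $j=0,\dotsc,d$.
\end{example}

One step beyond the thin range, orthogonal complements give new coincidences.

\begin{proposition}\label{P:sharp}
 For every $d\geq1$, there are $d$-dimensional varieties $X,Y\subset\T^{2d+1}$ with the
 logarithmic limit set of a general linear space whose coamoebae have the same closure, such
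 that $Y$ is not obtained from $X$ by translating and reflecting factors under
 $x\mapsto1/\overline{x}$.
\end{proposition}

\begin{proof}
 Set $m:=d+1$.
 For a matrix $A$, write $\kappa(A):=a_{11}a_{22}/a_{12}a_{21}$ and
 $A':=-(\overline{A}{}^{\,T})^{-1}$.
 If $B$ is an invertible $2\times2$ matrix with nonzero entries, then
 $\kappa(B')=\overline{\kappa(B)}$.
 Take $B$ with $\kappa(B)\notin\R$ and perturb the block diagonal matrix $B\oplus I_{m-2}$.
 This gives an $m\times m$ matrix $A$ with all minors nonzero and $\kappa(A')\neq\kappa(A)$.

 Let $L,L'\subset\C^{2m}$ be the graphs of $A$ and $A'$.
 They are Hermitian orthogonal complements, and any $m$ coordinates are independent on each.
 Let $X$ and $Y$ be the images of $\P(L)\cap\T^{2d+1}$ and $\P(L')\cap\T^{2d+1}$ under
 coordinatewise squaring.

 For $\theta\in\U^{2m}$, set $R_\theta:=\R\theta_1\times\dotsb\times\R\theta_{2m}$.
 The set $S(L):=\{\theta\mid L\cap R_\theta\neq0\}$ is closed and invariant under the diagonal
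 circle.
 A nonzero vector of $L\cap R_\theta$ has fewer than $m$ zero coordinates.
 We may add a small vector of $L$ to turn each of these into a nonzero real multiple of the
 corresponding $\theta_j$.
 Hence the closure of $\coscrA(X)$ is the image of $S(L)$ under squaring, and likewise for $Y$
 and $L'$.
 Both $L$ and $R_\theta$ have half the real dimension of $\C^{2m}$, and the real orthogonal
 complement of $L+R_\theta$ is $L'\cap R_{\sqrt{-1}\theta}$.
 Therefore $S(L)=S(L')$, and the two coamoebae have the same closure.

 Both $\Trop(X)$ and $\Trop(Y)$ are the set $\Sigma$ of vectors in $\R^{2m}/\R(1,\dotsc,1)$
 whose largest coordinate occurs at least $m{+}1$ times.
 Note that $\Sigma\cap-\Sigma=\{0\}$.
 If $Y$ arose from $X$ by reflecting a factor $X_1$, then~\eqref{Eq:trop} would give
 $\Trop(X_1)\subset\Sigma\cap-\Sigma$, and $X_1$ would be a point.
 So $Y$ would be a translate of $X$, and $L'$ would be the image of $L$ under a diagonal
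 matrix.
 This contradicts $\kappa(A')\neq\kappa(A)$.
\end{proof}

For $d=1$, these come from the non-real lines of~\cite[\S3]{NS13}.
Amoebae of curves in three-dimensional space behave better, because a single tentacle
determines the curve.

\begin{theorem}\label{T:curves}
 Let $C\subset\T^n$ be a curve lying in no coset of a subtorus of dimension at most two.
 If a variety $Y$ has the same amoeba as $C$, then $Y=cC$ or $Y=c\,\overline{C}$ for some
 $c\in\U^n$.
\end{theorem}

\begin{proof}
 If $C$ is thin, this is Theorem~\ref{T:main}.
 Otherwise $C$ lies in a coset of a three-dimensional subtorus.
 A character of constant absolute value on $Y$ is constant, so $Y$ lies in the same coset
 after a translation by $\U^n$.
 We may thus assume that $n=3$.
 Then $Y$ is a curve, as $\Trop(Y)=\Trop(C)$, and it lies in no coset of a proper subtorus.

 Choose a puncture of $C$ and monomial coordinates $(x,y)\in\T\times\T^2$ in which $x\to0$ and
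 $y\to a\in\T^2$ at this puncture.
 The curve $Y$ has finitely many punctures at which $x\to0$ and $y\to a'$ with $|a'|=|a|$.
 Replacing local parameters by their powers, we parametrize all of these branches by
 \[
    t\ \longmapsto\ (t^k,\ a\exp\varphi(t))
    \qquad\text{and}\qquad
    t\ \longmapsto\ (t^k,\ a'\exp\psi(t))
 \]
 with a common $k$, where $\varphi,\psi\colon(\C,0)\to(\C^2,0)$.
 By Lemma~\ref{L:generate}, neither $\varphi$ nor any $\psi$ maps into a line.
 Let $\overline{\varphi}$ be the series with conjugate coefficients, set
 \[
    \Phi(t,s)\ :=\ \bigl((ts)^k,\ \varphi(t)+\overline{\varphi}(s)\bigr)\,,
 \]
 and define $\Psi$ from $\psi$ in the same way.
 These germs are finite, so their images are irreducible germs of surfaces in $(\C^3,0)$.

 As the amoebae agree, for small $t$ we have
 $\Phi(t,\overline{t})=\Psi(t',\overline{t'})$ for one of the $\Psi$ and some $t'$, with
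 $t'\to0$ as $t\to0$.
 The product of equations for the images of the $\Psi$ thus vanishes on
 $\Phi(t,\overline{t})$, and hence on $\Phi(t,s)$.
 So we may fix one $\Psi$ with the same image as $\Phi$.

 For small $t_0\neq0$, write $\Phi(t_0,s)=\Psi(t',s')$ and let $s\to0$.
 Along a subsequence, $(t',s')$ converges to a nonzero point on one of the two axes.
 After replacing $Y$ by $\overline{Y}$ if necessary, this limit has the form $(t'_0,0)$ for
 uncountably many $t_0$, and then $\psi(t'_0)=\varphi(t_0)$.
 It follows that $\varphi$ and $\psi$ parametrize the same irreducible germ of a plane curve.
 Let $F$ be a reduced equation for it.
 The leading terms of $\varphi$ and $\psi$ are $bt^p$ and $\kappa bt^{q}$, with $b\in\C^2$
 nonzero and $\kappa\in\C^*$.

 Since the germ is not a line, $\beta:=dF_{\varphi(t_0)}(\overline{b})$ is nonzero for small
 $t_0\neq0$.
 Applying $F$ to both sides of
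 $\varphi(t_0)+\overline{\varphi}(s)=\psi(t')+\overline{\psi}(s')$ gives
 \[
    \beta s^p\,(1+o(1))\ =\ \overline{\kappa}\,\beta\,(s')^{q}\,(1+o(1))\,.
 \]
 As $(t_0s)^k=(t's')^k$, we obtain $p=q$ and $(t'_0/t_0)^{pk}=\overline{\kappa}{}^{\,k}$.
 So $t'_0/t_0$ takes one value $\lambda$ for uncountably many $t_0$, and
 $\psi(\lambda t)=\varphi(t)$ identically.
 Comparing leading terms gives $\kappa\lambda^p=1$, while $|\lambda|^p=|\kappa|$.
 Thus $|\lambda|=1$, and $Y=cC$ with $c=(\lambda^k,a'/a)\in\U^3$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Factorization of a variety}\label{S:factor}

Let $G$ again be a semiabelian variety.
We need unique factorization in a form that also controls the factorizations of a general
point.

\begin{theorem}\label{T:factor}
 A $1$-thin variety $Z\subset G$ is a product of indecomposable varieties.
 Let $Z=X_1\dotsb X_r=Y_1\dotsb Y_s$ be two such factorizations.
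 Then $r=s$, and there is a nonempty Zariski open set $Z^\circ\subset Z$ with the following
 property.
 If $z\in Z^\circ$ and
 \[
    z\ =\ x_1\dotsb x_r\ =\ y_1\dotsb y_r\qquad\text{with } x_i\in X_i,\ y_j\in Y_j\,,
 \]
 then the varieties $x_i^{-1}X_i$ are pairwise distinct, and they are the varieties
 $y_j^{-1}Y_j$ in some order.
\end{theorem}

The proof occupies the next two subsections.
The first shows that the two splittings of the tangent space of $Z$ have a common refinement,
and the second integrates this refinement.

\subsection{The second fundamental form}

Let $Z\subset G$ be a variety and $z$ a smooth point.
Write $T_z\subset\frg$ for the tangent space and $N_z\subset\frg^*$ for its annihilator.
For $u\in N_z$, the function $w\mapsto u(\log(w/z))$ on $Z$ has a critical point at $z$.
Its Hessian is a symmetric bilinear form $\II_u$ on $T_z$, which is linear in $u$.

The conormal bundle $\Lambda:=\{(z,u)\mid z\text{ smooth},\ u\in N_z\}$ is smooth and
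irreducible.
It carries the Gauss map $\gamma\colon\Lambda\to\frg^*$ given by $\gamma(z,u)=u$.
Differentiating the equations $u|_{T_z}=0$ with $u$ fixed shows that
\begin{equation}\label{Eq:kernel}
   \ker d\gamma_{(z,u)}\ =\ \ker\II_u\times\{0\}\,.
\end{equation}

\begin{lemma}\label{L:contract}
 Let $W\subset\Lambda$ be a closed irreducible subvariety which dominates $Z$.
 If $\gamma|_W$ is not generically finite onto its image, then there is a subgroup $H$ with
 \[
   e_Z(H)>0\qquad\text{and}\qquad \dim H-e_Z(H)\ \leq\ \codim_\Lambda W\,.
 \]
\end{lemma}

\begin{proof}
 For a subgroup $H$, let $W_H$ be the set of $(z,u)\in W$ such that $u$ vanishes on $\frh$ and
 $z$ is not isolated in $Z\cap zH$.
 It is Zariski closed, by semicontinuity of fiber dimension.

 Every $(z,u)\in W$ lies on an irreducible curve $F\times\{u\}\subset W$.
 Then $u$ vanishes on the tangent lines of $F$, so Lemma~\ref{L:generate} puts $(z,u)$ in some
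 $W_H$.
 As there are countably many subgroups, $W=W_H$ for one $H$.
 In particular, $e_Z(H)>0$.
 The fiber of $W$ over a general $z$ lies in the annihilator of $T_z+\frh$, which has
 codimension $\dim H-e_Z(H)$ in $N_z$.
\end{proof}

Suppose that $Z=X_1\dotsb X_r$ and $z=x_1\dotsb x_r$, where $z$ and all $x_i$ are smooth
points.
The pullback of $u(\log(w/z))$ to $\prod X_i$ is $\sum_i u(\log(w_i/x_i))$, which has no mixed
second derivatives.
Since Hessians at critical points commute with pullback,
\begin{equation}\label{Eq:orthogonal}
   \II_u(T_{x_i}X_i,\ T_{x_j}X_j)\ =\ 0\qquad\text{for all } i\neq j\text{ and } u\in N_z\,.
\end{equation}
This is the classical fact that the generators of a translation surface form a conjugate net.

The next lemma is known for abelian varieties~\cite{We}, \cite[Lem.~4.1]{JL}.
It and the following lemma are close to the dimension formula of~\cite{DRY}.

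\begin{lemma}\label{L:direct}
 Suppose that $Z$ has finite stabilizer.
 Then $\II_u$ is nondegenerate for general $(z,u)\in\Lambda$.
 If $Z=X_1\dotsb X_r$, then $\dim Z=\sum_i\dim X_i$.
 If $\dim Z>0$, then $Z$ is a product of indecomposable varieties.
\end{lemma}

\begin{proof}
 If $\gamma$ were not generically finite, Lemma~\ref{L:contract} with $W=\Lambda$ would give a
 subgroup with $e_Z(H)=\dim H>0$, and this $H$ would stabilize $Z$.
 So the first statement follows from~\eqref{Eq:kernel}.

 At a general point of $\prod X_i$, the spaces $T_{x_i}X_i$ span $T_z$.
 By~\eqref{Eq:orthogonal} they are mutually orthogonal for a nondegenerate form, so their sum
 is direct.
 The last statement follows by induction on dimension, as factors of $Z$ have finite
 stabilizers.
\end{proof}

\begin{lemma}\label{L:thin}
 Let $X$ be $k$-thin of dimension $d$, and let $X_1,\dotsc,X_k$ be varieties with
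 $e_{X_i}=e_X$.
 Then $Z:=X_1\dotsb X_k$ is $1$-thin of dimension $kd$.
\end{lemma}

\begin{proof}
 Set $\delta(H):=\dim H-k\,e_X(H)$, which is positive unless $H$ is trivial.
 Given $H$, let $K\supset H$ be the subgroup for which $K/H$ is the identity component of the
 stabilizer of $Z_H$.
 Then $Z_K$ has finite stabilizer, so $\dim Z_K=k(d-e_X(K))$ by Lemma~\ref{L:direct}.
 Hence
 \[
    \dim Z_H\ =\ \dim Z_K+\dim K-\dim H\ =\ kd+\delta(K)-\dim H\,.
 \]
 When $H$ is trivial, this gives $\dim Z\geq kd$, and so $\dim Z=kd$.
 For any $H$ it then gives $\dim H-e_Z(H)=\delta(K)$.
 If $e_Z(H)>0$, then $\delta(K)<\dim K$.
 Thus $e_X(K)>0$, and $\delta(K)\geq2$ as $X$ is $k$-thin.
\end{proof}

Call an endomorphism $P$ of $T_z$ \emph{symmetric} if $\II_u(Pv,w)=\II_u(v,Pw)$ for all
$u\in N_z$ and $v,w\in T_z$.

\begin{lemma}\label{L:commute}
 If $Z$ is $1$-thin and $z\in Z$ is general, then any two symmetric endomorphisms of $T_z$
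 commute.
\end{lemma}

\begin{proof}
 Let $W$ be a component of the locus in $\Lambda$ where $\dim\ker\II_u\geq2$, and suppose that
 $W$ dominates $Z$ and has codimension at most one.
 By~\eqref{Eq:kernel}, every tangent space of $W$ meets $\ker d\gamma$ nontrivially, so
 $\gamma|_W$ is not generically finite.
 Lemma~\ref{L:contract} then contradicts $1$-thinness.
 Thus for general $z$, the cone of $u\in N_z$ with $\dim\ker\II_u\geq2$ has codimension at
 least two in $N_z$.

 Since $\dim N_z\geq2$, we may choose independent $u,u'\in N_z$ such that $\II_u$ is
 nondegenerate and no nonzero vector in their span lies in this cone.
 Define an endomorphism $S$ of $T_z$ by $\II_{u'}(v,w)=\II_u(Sv,w)$.
 Its eigenspaces are kernels of forms $\II_{u'-\lambda u}$, so each has dimension one.
 Therefore every endomorphism commuting with $S$ is a polynomial in $S$.
 If $P$ is symmetric, then
 \[
    \II_u(SPv,w)\ =\ \II_{u'}(v,Pw)\ =\ \II_u(Sv,Pw)\ =\ \II_u(PSv,w)\,,
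 \]
 and so $P$ commutes with $S$.
\end{proof}

\subsection{Common refinements}

\begin{proof}[Proof of Theorem~$\ref{T:factor}$]
 By Lemma~\ref{L:direct}, factorizations exist, and the two product maps $\prod X_i\to Z$ and
 $\prod Y_j\to Z$ are generically finite.
 Choose a nonempty Zariski open set $Z^\circ$ of smooth points where Lemma~\ref{L:commute}
 holds, and over which both maps are surjective and \'etale.

 Let $z$, $x_i$, and $y_j$ be as in the theorem.
 On a small ball $\Omega\subset Z^\circ$ around $z$, the product maps have holomorphic sections
 $w\mapsto(x_i(w))$ and $w\mapsto(y_j(w))$ through the given points.
 Let $P_i$ and $Q_j$ be the projections belonging to the decompositions
 \[
    T_w\ =\ \bigoplus_i T_{x_i(w)}X_i\ =\ \bigoplus_j T_{y_j(w)}Y_j\,.
 \]
 They are symmetric by~\eqref{Eq:orthogonal}, so they commute.

 As $T_w\subset\frg$, a field of endomorphisms of the tangent bundle of $\Omega$ is a
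 $\frg$-valued one-form.
 The identity, $P_i$, and $Q_j$ are the closed forms $d\log w$, $d\log x_i(w)$, and
 $d\log y_j(w)$.
 We claim that $P_iQ_j$ is also closed.
 Consider the four projections
 \[
   E_1=P_iQ_j\,,\quad E_2=P_i(1-Q_j)\,,\quad E_3=(1-P_i)Q_j\,,\quad E_4=(1-P_i)(1-Q_j)\,.
 \]
 The tangent bundle is the direct sum of their images, and
 \[
    \eta\ :=\ dE_1\ =\ -dE_2\ =\ -dE_3\ =\ dE_4\,.
 \]
 Let $v$ and $v'$ be holomorphic vector fields in the images of $E_a$ and $E_b$.
 If $c\notin\{a,b\}$, then $E_c(v)=E_c(v')=0$, and so $dE_c(v,v')=-E_c([v,v'])$.
 Thus $\eta(v,v')$ lies in the image of $E_c$.
 There are at least two such indices $c$, so $\eta(v,v')=0$.
 This proves the claim.

 Consequently there are holomorphic maps $\varphi_{ij}\colon\Omega\to G$ with
 $d\log\varphi_{ij}=P_iQ_j$ and $\varphi_{ij}(z)=1$.
 Comparing logarithmic derivatives gives
 \begin{equation}\label{Eq:refine}
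    x_i^{-1}x_i(w)\ =\ \prod_j\varphi_{ij}(w)
    \qquad\text{and}\qquad
    y_j^{-1}y_j(w)\ =\ \prod_i\varphi_{ij}(w)\,.
 \end{equation}
 A continuous family of projections has constant rank.
 So $\varphi_{ij}$ maps the germ $(\Omega,z)$ submersively onto a germ $A_{ij}$ of a
 submanifold of $G$, whose tangent space is the image of $P_iQ_j$.
 Since $T_z$ is the direct sum of these images, the map
 $(\varphi_{ij})\colon(\Omega,z)\to\prod_{i,j}A_{ij}$ is an isomorphism of germs.
 In other words, the factors $\varphi_{ij}(w)$ in~\eqref{Eq:refine} vary independently.

 Let $Z_{ij}$ be the Zariski closure of $A_{ij}$, which is a variety containing $1$.
 Taking Zariski closures in~\eqref{Eq:refine}, we obtain
 \[
    x_i^{-1}X_i\ =\ Z_{i1}\dotsb Z_{is}
    \qquad\text{and}\qquad
    y_j^{-1}Y_j\ =\ Z_{1j}\dotsb Z_{rj}\,.
 \]
 As the $X_i$ and $Y_j$ are indecomposable, each row and each column of the array $(Z_{ij})$
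 has exactly one entry other than $\{1\}$.
 These entries match the varieties $x_i^{-1}X_i$ with the varieties $y_j^{-1}Y_j$.
 They are pairwise distinct because their tangent spaces at $1$ are nonzero and independent.
\end{proof}

Theorem~\ref{T:factor} and Lemma~\ref{L:thin} immediately give the following.

\begin{corollary}
 If $X\subset G$ is indecomposable and $k$-thin with trivial stabilizer, then the product map
 $\mathrm{Sym}^kX\to G$ is birational onto its image.
\end{corollary}

In a simple abelian variety of dimension $g$, a variety of positive dimension is $k$-thin
exactly when $k\dim X\leq g-2$.
Javanpeykar, Kr\"amer, Lehn, and Maculan~\cite{JKLM} proved this birationality by other
methods for $k\dim X<g$, when $X$ is a smooth subvariety of an abelian variety with ample
normal bundle and big Tannaka group.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
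\section{Amoebae and coamoebae of thin varieties}\label{S:structure}

Let $X\subset\T^n$ be thin of dimension $d$, and let $(\mu,\tau)$ be one of the
pairs~\eqref{Eq:pairs}.
Theorem~\ref{T:factor} gives a factorization $X=X_1\dotsb X_r$ into indecomposable varieties,
unique up to order and translation.
By Lemma~\ref{L:thin}, the variety
\begin{equation}\label{Eq:Z}
   Z\ :=\ X\cdot\tau X\ =\ X_1\dotsb X_r\cdot\tau X_1\dotsb\tau X_r
\end{equation}
is $1$-thin of dimension $2d$.

The points of $X$ that are not products $x_1\dotsb x_r$ lie in a Zariski closed set of
dimension less than $d$, whose product with $\tau X$ has dimension less than $2d$.
We always remove this product from $Z^\circ$.
Then every $x\in X$ with $\mu(x)^2\in Z^\circ$ has the form $x_1\dotsb x_r$ with
$x_i\in X_i$.

\subsection{Varieties with a common image}

\begin{proof}[Proof of Theorem~$\ref{T:main}$]
 We may replace the amoeba by the algebraic amoeba, which is homeomorphic to it under $\Log$
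 and is closed in the positive orthant.
 The closure of $\mu(X)$ in $\mu(\T^n)$ is the closure of the set of products
 $\mu(x_1)\dotsb\mu(x_r)$.
 It is unchanged if we replace some $X_i$ by $\tau X_i$, or translate by a point $c$ with
 $\mu(c)=1$.
 This proves that the conditions in (1) and (2) are sufficient.

 Suppose that $\mu(X)$ and $\mu(Y)$ have the same closure.
 Both sets are semialgebraic, so each differs from this closure by a set of smaller
 dimension~\cite[\S2.8]{BCR}.
 They therefore share a nonempty subset $O$ that is open in both.
 From now on we assume only that such an $O$ exists.

 By Lemma~\ref{L:closure}, the squares of the points of $O$ are Zariski dense in
 $X\cdot\tau X$ and in $Y\cdot\tau Y$.
 Hence $Y\cdot\tau Y=Z$.
 Then $Y$ has finite stabilizer, and by Lemma~\ref{L:direct} it has dimension $d$ and is a
 product $Y_1\dotsb Y_s$ of indecomposable varieties.
 Apply Theorem~\ref{T:factor} to~\eqref{Eq:Z} and to the factorization of $Z$ by the $Y_j$ and
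 $\tau Y_j$, and shrink $Z^\circ$ as above for both $X$ and $Y$.

 Choose a point of $O$ whose square $z$ lies in $Z^\circ$.
 This point equals $\mu(x)=\mu(y)$, where $x=x_1\dotsb x_r$ and $y=y_1\dotsb y_s$ with
 $x_i\in X_i$ and $y_j\in Y_j$.
 Then
 \[
    z\ =\ \prod_i x_i\,\tau(x_i)\ =\ \prod_j y_j\,\tau(y_j)\,.
 \]
 Set $A_i:=x_i^{-1}X_i$ and $B_j:=y_j^{-1}Y_j$.
 By Theorem~\ref{T:factor}, the $2r$ varieties $A_i,\tau A_i$ are distinct, and they are the
 varieties $B_j,\tau B_j$ in some order.
 The orbits of $\tau$ on this set are the pairs $\{A_i,\tau A_i\}$, and they are also the pairs
 $\{B_j,\tau B_j\}$.
 So $r=s$, and after renumbering each $B_i$ is $A_i$ or $\tau A_i$.

 Let $(X'_i,x'_i)$ be $(X_i,x_i)$ or $(\tau X_i,\tau(x_i))$ accordingly.
 Then $Y=c\,X'_1\dotsb X'_r$ with $c=y/(x'_1\dotsb x'_r)$, and $\mu(c)=\mu(y)/\mu(x)=1$.
\end{proof}

\subsection{Equations and inequalities}

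\begin{proof}[Proof of Theorem~$\ref{T:describe}$]
 All factors of $X$ and of $\tau X$ have trivial stabilizer.
 Choose one representative $F$ for each translation class among the $X_i$ and $\tau X_i$, and
 let $\calF$ be the disjoint union of these representatives.
 For each $F$, there are a unique representative $F'$ and a unique $a_F\in\T^n$ with
 $\tau F=a_FF'$.
 Define an antiholomorphic map $\iota\colon\calF\to\calF$ by
 $\iota(q):=\tau(q)/a_F\in F'$ for $q\in F$.
 On each $F$, the map $\iota^2$ is a translation that preserves $F$.
 Hence $\iota$ is an involution, and $a_{F'}=\tau(a_F)^{-1}$.

 Write $X=c\,F_1\dotsb F_r$ with representatives $F_i$, and let $m_F$ be the number of times
 that $F$ occurs.
 Then
 \[
    Z\ =\ b\,F_1\dotsb F_r\,F'_1\dotsb F'_r\,,
    \qquad\text{where}\quad b:=c\,\tau(c)\,a_{F_1}\dotsb a_{F_r}\,.
 \]
 Apply Theorem~\ref{T:factor} with this factorization taken twice.
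 As the stabilizers are trivial, each $z\in Z^\circ$ can be written as $b$ times a product of
 points of these $2r$ factors in exactly one way up to order.
 These points are distinct in $\calF$, and they form a set $S(z)$ with $m_F+m_{F'}$ points on
 each $F$.
 In particular, a rational function of these points that is symmetric in the points on each
 $F$ is a rational function of $z$.

 We may assume that $Z^\circ$ is stable under $\tau$.
 The relation $a_{F'}=\tau(a_F)^{-1}$ gives $\tau(b\prod q)=b\prod\iota(q)$, where the products
 run over $q\in S(z)$.
 Therefore
 \[
    S(\tau(z))\ =\ \iota S(z)\,.
 \]

 Let $z\in Z^\circ$ be fixed by $\tau$, so that $\iota$ acts on $S(z)$.
 Call $R\subset S(z)$ a \emph{half} if it has $m_F$ points on each $F$ and $S(z)$ is the
 disjoint union of $R$ and $\iota R$.
 For $x=c\,q_1\dotsb q_r$ with $q_i\in F_i$, we have
 $\mu(x)^2=b\prod_i q_i\,\iota(q_i)$.
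 So the points $x\in X$ with $\mu(x)^2=z$ are exactly the points $c\prod_{q\in R}q$, where $R$
 is a half.
 If two halves $R$ and $R'$ give the same $x$, then the points of $R'$ and of $\iota R$ also
 factor $z$, which forces $R'=R$.

 A half exists if and only if $\iota$ has no fixed point in $S(z)$.
 To specify one, we choose a point from each of the $k$ orbits on the representatives with
 $F=F'$.
 For each unordered pair with $F\neq F'$, we also choose $m_F$ of the $m_F+m_{F'}$ points on
 $F$.
 The number of halves is thus
 \begin{equation}\label{Eq:count}
    2^k\prod_{\{F,F'\},\ F\neq F'}\binom{m_F+m_{F'}}{m_F}\,.
 \end{equation}

 It remains to detect fixed points.
 For each $F$ with $F=F'$, choose a nonconstant regular function $f_F$ on $F$ with
 $f_F\circ\iota=\overline{f_F}$.
 Such a function exists: if $g$ is regular and nonconstant and
 $g^\dagger:=\overline{g\circ\iota}$, then one of $g+g^\dagger$ and
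 $\sqrt{-1}(g-g^\dagger)$ is nonconstant.
 Set
 \[
    p_z(t)\ :=\ \prod_{F=F'}\ \prod_{q\in S(z)\cap F}\bigl(t-f_F(q)\bigr)\,.
 \]
 This has degree $2k$, its coefficients are rational functions of $z$, and its roots are
 distinct for general $z$.
 Shrink $Z^\circ$ so that the coefficients are regular and the roots are distinct on it.
 If $\tau(z)=z$, then complex conjugation permutes the roots as $\iota$ permutes the points
 $q$.
 So $p_z$ is real, and its real roots correspond to the fixed points of $\iota$ in $S(z)$.
 This proves (1).

 Under the hypothesis of (2), let $R(z)$ be the part of $S(z)$ lying on $F_1,\dotsc,F_r$.
 The map $\xi(z):=c\prod_{q\in R(z)}q$ is rational in $z$, and we shrink $Z^\circ$ so that it
 is regular.
 When $\tau(z)=z$, the set $R(z)$ is the only half.
 Hence $\xi(\theta^2)$ is the only point of $X$ that $\mu$ could map to $\theta$, which
 proves (2).
\end{proof}

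\begin{example}
 Let $X$ be thin and indecomposable with trivial stabilizer.
 If $\overline{X}$ is not a translate of $X$, then $X$ maps generically one-to-one onto its
 amoeba.
 Away from a proper subvariety, its algebraic amoeba is then defined in the positive orthant
 by equations alone.
 If $\overline{X}$ is a translate of $X$, then the map is generically two-to-one, and one
 inequality is added, namely that the quadratic $p_z$ has negative discriminant.
 Thus the dichotomy between real and non-real lines found in~\cite{NS13,NS22} holds for all
 such varieties.
\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
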